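\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\geoG}{\boldsymbol G}
\newcommand{\geoT}{\boldsymbol T}
\newcommand{\bigT}{\widehat{\boldsymbol T}}
\newcommand{\repG}{\mathsf G}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\Gr}{\mathcal G}
\newcommand{\param}{\mathbb B}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ch}{ch}

\title[Anderson's Multiplicity Rules]
{An Elementary Proof of Anderson's Multiplicity Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anderson showed that the weight multiplicities and tensor product
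multiplicities of a semisimple group count MV-polytopes that fit inside
certain regions. We deduce both rules from the Weyl character formula by
counting irreducible components, without the geometric Satake equivalence
or Macdonald's formula. The main step is a cancellation over Iwahori
orbits, which comes from an identity of $2\times2$ matrices.

\vspace{3mm}

(Mathematics subject classification numbers: 14M15, 20G05)
\end{abstract}

\maketitle

\section{Introduction}

Anderson~\cite{A} attached a family of polytopes to each semisimple group,
and proved that multiplicities in its representations can be found by
counting them. We give a simpler proof of his theorem, which is stated in
section~\ref{sec:statement}.

The substance of the theorem lies in two facts about the loop
Grassmannian. The components of a stratum intersected with a unipotent
orbit are counted by a weight multiplicity, and the largest components of a
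convolution fiber are counted by a tensor product multiplicity. Anderson
takes the first from the geometric Satake equivalence of Mirkovi\'c and
Vilonen~\cite{MV}. For the second he also needs semismallness and the
decomposition theorem. Kamnitzer's account~\cite{K} rests on the same
results. One can avoid sheaves by combining the spherical Hecke algebra,
Macdonald's formula and estimates for the number of points over finite
fields~\cite{H2,I,KLM}, or by developing the combinatorics of folded
galleries~\cite{GL,S}.

We prove both facts directly, with none of these theories. For the first,
we cut a stratum into Iwahori orbits and record the components in each
orbit by a character. After multiplication by $e^\rho$, the character of
every orbit but the open one is fixed by a reflection. Antisymmetrizing
leaves a single term, the numerator of Weyl's formula. The second fact
follows from the first by cutting one set into pieces in two ways.

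Section~\ref{sec:example} shows the cancellation in an example.
Sections~\ref{sec:geometry} and~\ref{sec:polytopes} contain the geometric
preliminaries. Besides Weyl's formula and basic dimension theory, we assume
only the standard orbit decompositions of the loop Grassmannian and the
convexity theorem for moment maps. The main argument is in
section~\ref{sec:weights} (Proposition~\ref{prop:symmetry}), and the last
two sections treat tensor products. The supporting steps adapt known
arguments; each is credited where it occurs and is proved in full.

\section{Statement of Results}
\label{sec:statement}

Fix a connected semisimple complex group $\repG$, with a maximal torus and
a choice of positive roots. Write $\Lambda$ for the character lattice of
the torus, $Q$ for the root lattice, $W$ for the Weyl group, $w_0$ for its
longest element, and $\rho$ for half the sum of the positive roots. The
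relation $\xi\preceq\eta$ means that $\eta-\xi$ is a sum, possibly empty,
of positive roots. The height $\hgt$ is the linear form equal to $1$ on
each simple root. For dominant $\lambda$, the irreducible representation of
highest weight $\lambda$ is $V_\lambda$.

To each $\nu\preceq0$ belongs a finite set $\param_\nu$ of varieties, and
to each $\phi\in\param_\nu$ a polytope
$P_\phi\subset\Lambda\otimes\mathbb R$ (Definition~\ref{def:MV}). For other
$\nu$ the set $\param_\nu$ is empty.

\begin{theorem}[Anderson]
\label{thm:main}
Let $\lambda$ and $\mu$ be dominant weights.
\begin{enumerate}
\item Any weight $\nu$ occurs in $V_\lambda$ with multiplicity
\[
\#\{\phi\in\param_{\nu-\lambda} : P_\phi+\lambda\subseteq\conv(W\lambda)\}.
\]
\item For dominant $\nu$, the representation $V_\nu$ occurs in
$V_\lambda\otimes V_\mu$ with multiplicity
\[
\#\{\phi\in\param_{\nu-\mu-\lambda} :
P_\phi+\lambda\subseteq\conv(W\lambda)\cap(\conv(W(-\mu))+\nu)\}.
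\]
\end{enumerate}
\end{theorem}

\section{Example of the Cancellation}
\label{sec:example}

In section~\ref{sec:weights} the character of $V_\lambda$ is split into one
piece for each $\xi\in W\lambda$. For the adjoint representation of
$\mathit{SL}_3$, with highest weight $\theta=\alpha_1+\alpha_2$, the pieces
are as follows.
\[
\begin{array}{c|cccccc}
\xi&\theta&\alpha_1&\alpha_2&-\alpha_1&-\alpha_2&-\theta\\ \hline
\text{piece}&e^{\theta}&e^{\alpha_1}&e^{\alpha_2}&
1+e^{-\alpha_1}&1+e^{-\alpha_2}&e^{-\theta}\\
\text{reflection}&\text{none}&s_2&s_1&s_1&s_2&s_1,\ s_2
\end{array}
\]
The last row lists the simple reflections that raise $\xi$. Each of them
fixes $e^\rho$ times the piece above it. So when we multiply by $e^\rho$
and antisymmetrize, only the first column survives. The example serves only
as an illustration, and is not used below.

\section{Geometry of the Loop Grassmannian}
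\label{sec:geometry}

\subsection{Orbits}

Let $\geoG$ be the Langlands dual group of $\repG$, with maximal torus
$\geoT$, so that $\Lambda$ is the cocharacter lattice of $\geoT$. A root
$\beta$ of $\repG$ gives a root $\check\beta$ of $\geoG$, with root
subgroup $x_\beta$. Let $U^+$ and $U^-$ be generated by the positive and
the negative root subgroups. Put $\cO=\C[[t]]$ and $\cK=\C(\!(t)\!)$. The
loop Grassmannian is the ind-variety $\Gr=\geoG(\cK)/\geoG(\cO)$. Each
$\nu\in\Lambda$ gives an element $t^\nu\in\geoT(\cK)$, with image
$\ul\nu\in\Gr$. These images are the fixed points of $\geoT$. Note that
\begin{equation}
\label{eq:fix}
x_\beta(p)\text{ fixes }\ul\nu\iff p\in t^{\langle\nu,\check\beta\rangle}\cO .
\end{equation}
The Iwahori subgroup $I\subset\geoG(\cO)$ is the preimage of $\geoT U^+$
under $t\mapsto0$. Set
\[
S_\nu=U^-(\cK)\ul\nu,\qquad T_\nu=U^+(\cK)\ul\nu,\qquad
\Gr_\nu=\geoG(\cO)\ul\nu .
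\]
Then $t^\eta S_\nu=S_{\eta+\nu}$ and $t^\eta T_\nu=T_{\eta+\nu}$, and a
representative of $w_0$ in $\geoG$ carries $S_\nu$ to $T_{w_0\nu}$. We use
the Iwasawa, Bruhat and Cartan decompositions in their usual form (see for
instance \cite{BaG,Zhu}).

\begin{enumerate}
\item[(A)] The $S_\nu$ partition $\Gr$ into locally closed sets, as do the
$T_\nu$. Their closures are $\ol{S_\nu}=\bigcup_{\eta\succeq\nu}S_\eta$ and
$\ol{T_\nu}=\bigcup_{\eta\preceq\nu}T_\eta$. The map
$u\mapsto t^\nu u\ul0$ identifies the ind-affine group
$\{u\in U^+(\C[t^{-1}]):u(\infty)=1\}$ with $T_\nu$, and likewise for $U^-$
and $S_\nu$.

\item[(B)] The orbits $I\ul\xi$, $\xi\in\Lambda$, partition $\Gr$. The
product, in a suitable order, of the subgroups $x_\beta(\C t^k)\subset I$
that move $\ul\xi$ maps isomorphically onto $I\ul\xi$. In particular, for
dominant $\lambda$, the orbit $I\ul\lambda=U^+(\cO)\ul\lambda$ is an affine
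space of dimension $2\hgt\lambda$ inside $T_\lambda$.

\item[(C)] The stratum $\Gr_\kappa$ is the union of the $I\ul\xi$ with
$\xi\in W\kappa$. Its closure is the union of the $I\ul\xi$ with
$\xi\in\conv(W\kappa)\cap(\kappa+Q)$. The closure is an irreducible
projective variety, of dimension $2\hgt\kappa$ if $\kappa$ is dominant.
\end{enumerate}

Let $\bigT=\geoT\times\C^*$, where the second factor rescales $t$. This
torus fixes each $\ul\nu$ and preserves all the orbits above.

\begin{proposition}
\label{prop:contract}
If a closed $\bigT$-stable subset of $\Gr$ meets $S_\xi$, $T_\xi$ or
$I\ul\xi$, then it contains $\ul\xi$.
\end{proposition}

\begin{proof}
The cocharacter $(\pm2\rho,N)$ of $\bigT$ acts on $x_\beta(\C t^k)$ with
weight $\pm\langle2\rho,\check\beta\rangle+Nk$. So the three orbits are
contracted to $\ul\xi$ by $(-2\rho,0)$, by $(2\rho,0)$, and by $(2\rho,N)$
with $N$ large, respectively.
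\end{proof}

For dominant $\lambda$, it follows that $\ol{\Gr_\lambda}$ meets $S_\nu$ or
$T_\nu$ only if $w_0\lambda\preceq\nu\preceq\lambda$. Hence
\begin{equation}
\label{eq:between}
\ol{\Gr_\lambda}\subseteq\ol{S_{w_0\lambda}}\cap\ol{T_\lambda}.
\end{equation}
Similarly $\ol{S_\xi}\cap\ol{T_\eta}$ meets $S_\nu$, $T_\nu$ or $I\ul\nu$
only for the finitely many $\nu$ with $\xi\preceq\nu\preceq\eta$. It is
therefore a projective variety, and is empty unless $\xi\preceq\eta$.

\subsection{Dimensions}

The first statement below is \cite[Theorem~3.2]{MV}. We follow the proof
given there, with affineness in place of hyperplane sections as in
\cite[\S VI.3]{FS}. For the second, compare \cite[\S3]{BaG}. Recall that in
an irreducible variety, every component of the complement of an affine open
set has codimension at most one \cite[21.12.7]{EGA}.

\begin{proposition}\
\label{prop:dim}
\begin{enumerate}
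\item For dominant $\lambda$, every component of
$\ol{\Gr_\lambda}\cap S_\nu$ has dimension $\hgt(\lambda-\nu)$, and every
component of $\ol{\Gr_\lambda}\cap T_\nu$ has dimension
$\hgt(\lambda+\nu)$.
\item Every component of $S_\xi\cap T_\eta$ has dimension $\hgt(\eta-\xi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $X_k$ be the union of the $\ol{\Gr_\lambda}\cap S_\nu$ with
$\hgt(\lambda-\nu)\le k$. These are closed sets
\[
\emptyset=X_{-1}\subseteq X_0\subseteq\dots\subseteq
X_{2\hgt\lambda}=\ol{\Gr_\lambda}.
\]
By (A), the finitely many sets $\ol{\Gr_\lambda}\cap S_\nu$ that make up
$X_k\setminus X_{k-1}$ are affine, and are open and closed in it. Thus
$X_k\setminus X_{k-1}$ is affine. So if $Z\subseteq X_k$ is closed and
irreducible, each component of $Z\cap X_{k-1}$ has dimension at least
$\dim Z-1$. As $Z$ is projective, this intersection is nonempty unless $Z$
is a point.

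Upward induction now gives $\dim X_k\le k$. Downward induction shows that
every component of $X_k$ has dimension at least $k$: this holds for
$k=2\hgt\lambda$, and a component of $X_{k-1}$ is a component of
$Z\cap X_{k-1}$ for some component $Z$ of $X_k$. Since
$\ol{\Gr_\lambda}\cap S_\nu$ is open in $X_{\hgt(\lambda-\nu)}$, the first
claim follows. Applying $w_0$ gives the second.

(2) After translating we may take $\eta=0$. As $S_\xi\cap T_0$ is a variety
of finite type, its points are represented in (A) by elements with poles of
bounded order. These lie in $t^{-\lambda}U^+(\cO)t^\lambda$ when $\lambda$
is a large multiple of $2\rho$. Then
$t^\lambda(S_\xi\cap T_0)=S_{\lambda+\xi}\cap T_\lambda$ lies in
$\ol{\Gr_\lambda}\cap S_{\lambda+\xi}$. It is open there by
\eqref{eq:between}, so (1) applies.
\end{proof}

\subsection{Counting components}

If $Z$ is a constructible subset of a variety and $\dim Z\le d$, let
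$c_d(Z)$ be the number of $d$-dimensional irreducible components of
$\ol Z$. We put $c_d(\emptyset)=0$ for all $d$. This number is additive
over finite partitions into constructible sets, and is unchanged when $Z$
is replaced by its image under an injective morphism. If also
$\dim Z'\le e$, then $c_{d+e}(Z\times Z')=c_d(Z)\,c_e(Z')$.

\section{MV-cycles and Their Polytopes}
\label{sec:polytopes}

\begin{definition}[\cite{A}]
\label{def:MV}
The elements of $\param_\nu$ are the irreducible components of
$\ol{S_\nu\cap T_0}$. The MV-polytope $P_\phi$ is the image of
$\phi\in\param_\nu$ under the moment map for the action of $\geoT$ on
$\Gr$, normalized to send $\ul\xi$ to $\xi$.
\end{definition}

By the convexity theorem~\cite{B}, the moment image of an irreducible
projective $\geoT$-variety is the convex hull of the images of its fixed
points. Thus
\[
P_\phi=\conv\{\xi:\ul\xi\in\phi\}.
\]
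Two statements will turn counts of components into counts of polytopes.
The ideas in both, including the use of the larger torus $\bigT$, are
Anderson's.

\begin{proposition}
\label{prop:top}
Let $F\subseteq\ol{S_\xi}\cap\ol{T_\lambda}$ be closed, and let
$d=\hgt(\lambda-\xi)$. Then $\dim F\le d$, and $c_d(F)$ is the number of
$\phi\in\param_{\xi-\lambda}$ with $t^\lambda\phi\subseteq F$.
\end{proposition}

\begin{proof}
The variety $\ol{S_\xi}\cap\ol{T_\lambda}$ is a finite union of sets
$S_{\xi'}\cap T_{\lambda'}$ with $\xi'\succeq\xi$ and
$\lambda'\preceq\lambda$. By Proposition~\ref{prop:dim}, the set
$S_\xi\cap T_\lambda$ has pure dimension $d$ and the others have smaller
dimension. So the closed irreducible subsets of dimension $d$ are the
components of $\ol{S_\xi\cap T_\lambda}$, which are the $t^\lambda\phi$.
\end{proof}

\begin{proposition}
\label{prop:contain}
Let $\phi\in\param_\nu$, and let $\eta,\kappa$ be weights with
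$\eta-\kappa\in Q$. Then $t^\eta\phi\subseteq\ol{\Gr_\kappa}$ if and only
if $P_\phi+\eta\subseteq\conv(W\kappa)$.
\end{proposition}

\begin{proof}
The variety $t^\eta\phi$ is a component of $\ol{S_{\nu+\eta}\cap T_\eta}$,
so it is stable under the connected group $\bigT$. By
Proposition~\ref{prop:contract} it meets $I\ul\xi$ exactly when it contains
$\ul\xi$. These $\xi$ lie in $\eta+Q=\kappa+Q$, and their convex hull is
$P_\phi+\eta$. Now use (C).
\end{proof}

\section{Proof of the Weight Multiplicity Rule \\ (part 1 of Theorem 1)}
\label{sec:weights}

Fix a dominant weight $\lambda$. For a union of $I$-orbits
$X\subseteq\ol{\Gr_\lambda}$, Proposition~\ref{prop:dim} lets us define
\[
a_X(\nu)=c_{\hgt(\lambda+\nu)}(X\cap T_\nu),\qquad
\chi_\lambda(X)=\sum_\nu a_X(\nu)e^\nu .
\]
We regard this finite sum as an element of the integral domain
$\Z[\frac12\Lambda]$.

\begin{proposition}
\label{prop:symmetry}
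Let $\alpha$ be a simple root, with reflection $s$.
\begin{enumerate}
\item $\chi_\lambda(\Gr_\lambda)$ is fixed by $s$.
\item If $\xi\in W\lambda$ and $\langle\xi,\check\alpha\rangle<0$, then
$e^\rho\chi_\lambda(I\ul\xi)$ is fixed by $s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $m(\nu)=\langle\nu,\check\alpha\rangle$. Let $\mathit{SL}_2(\cK)$ act
on $\Gr$ through the homomorphism $\mathit{SL}_2\to\geoG$ attached to
$\alpha$, and put
\[
x(p)=\begin{pmatrix}1&p\\0&1\end{pmatrix},\quad
y(p)=\begin{pmatrix}1&0\\p&1\end{pmatrix},\quad
\sigma(p)=\begin{pmatrix}0&p\\-p^{-1}&0\end{pmatrix}.
\]
For $p\ne0$ we have
\begin{equation}
\label{eq:matrix}
x(p)=y(p^{-1})\,\sigma(p)\,y(p^{-1}).
\end{equation}
Let $U'\subset U^+$ be the product of the positive root subgroups other
than $x_\alpha$, and let $R_\nu=U'(\cK)\ul\nu$, a closed subset of $T_\nu$.
Since $\mathit{SL}_2$ normalizes $U'$,
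\begin{equation}
\label{eq:move}
g\ul\nu=\ul\eta\ \text{ implies }\ gR_\nu=R_\eta
\qquad(g\in\mathit{SL}_2(\cK)).
\end{equation}

We first express $a_X(\nu)$ in terms of the sets $X\cap R_\eta$, for any
union of $I$-orbits $X\subseteq\Gr_\lambda$. Let $m=m(\nu)$. By (A),
$T_\nu$ is the disjoint union of the sets $x(p)R_\nu$, where $p$ runs over
the Laurent polynomials whose terms all have degree less than $m$. Let
$\Pi_0$ be the set of such $p$ with no pole, and for $j\ge1$ let $\Pi_j$ be
the set of those with a pole of order exactly $j$. This cuts $X\cap T_\nu$
into pieces, one for each $j\ge0$.

\emph{The piece $j=0$.} The set $\Pi_0$ is an affine space of dimension
$\max(m,0)$, and $x(p)\in I$ for $p\in\Pi_0$. So $(p,z)\mapsto x(p)z$ maps
$\Pi_0\times(X\cap R_\nu)$ bijectively onto this piece. Hence
$X\cap R_\nu$ has dimension at most
\[
d(\nu):=\hgt(\lambda+\nu)-\max(m(\nu),0),
\]
and the piece contributes $r_X(\nu):=c_{d(\nu)}(X\cap R_\nu)$ to
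$a_X(\nu)$.

\emph{The pieces $j\ge1$.} The set $\Pi_j$ is nonempty exactly when
$m+j>0$, and is then irreducible of dimension $m+j$. For $p\in\Pi_j$ we
have $p^{-1}\in t^j\cO$, so $y(p^{-1})$ lies in $I$, and it fixes $\ul\nu$
by \eqref{eq:fix}. Also $\sigma(p)\ul\nu=\ul\eta$, where
\[
\eta=s\nu-j\alpha=\nu-(m+j)\alpha .
\]
By \eqref{eq:matrix} and \eqref{eq:move}, $x(p)R_\nu=y(p^{-1})R_\eta$. So
$(p,z)\mapsto y(p^{-1})z$ maps $\Pi_j\times(X\cap R_\eta)$ bijectively onto
this piece. It is a morphism, since the coefficients of $p^{-1}$ are
regular functions on $\Pi_j$. As $j$ varies, $m(\eta)=-m-2j$ takes the
values $-|m|-2,\,-|m|-4,\dots$. In particular $m(\eta)<0$, so
$(m+j)+d(\eta)=\hgt(\lambda+\nu)$, and the piece contributes $r_X(\eta)$.

Only finitely many $X\cap R_\eta$ are nonempty. Adding the pieces gives
\begin{equation}
\label{eq:string}
a_X(\nu)=r_X(\nu)+
\sum_{\substack{\eta\in\nu+\Z\alpha\\ m(\eta)<-|m(\nu)|}}r_X(\eta).
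\end{equation}

(1) Take $X=\Gr_\lambda$. The element $\sigma(1)$ carries $X\cap R_\nu$
onto $X\cap R_{s\nu}$, and $d(s\nu)=d(\nu)$. So $r_X(s\nu)=r_X(\nu)$. The
sum in \eqref{eq:string} is also the same for $\nu$ and $s\nu$. Hence
$a_X(s\nu)=a_X(\nu)$.

(2) Take $X=I\ul\xi$. We first check that $y(1)X$ is disjoint from $X$. Let
$I'\subset I$ be the preimage of $\geoT U'$. Then $I=I'x(\C)$, and $x(\C)$
fixes $\ul\xi$ because $m(\xi)<0$, so $X=I'\ul\xi$. As $\sigma(-1)$
normalizes $I'$, we get $\sigma(-1)X=I'\ul{s\xi}$. Thus
$y(1)=x(1)\sigma(-1)x(1)$ moves $X$ into the different orbit $I\ul{s\xi}$.

Next, $r_X(\eta)=0$ whenever $m(\eta)\ge0$. Otherwise
$\Gr_\lambda\cap R_\eta$, which has dimension at most $d(\eta)$, would have
a component $Z$ in which $X\cap Z$ is dense. By \eqref{eq:fix} and
\eqref{eq:move}, the connected group $y(\C)$ preserves
$\Gr_\lambda\cap R_\eta$, and therefore preserves $Z$. Then $X\cap Z$ and
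$y(1)(X\cap Z)$ would be disjoint dense constructible subsets of $Z$, which
is impossible.

Now let $m(\nu)\ge0$ and $\nu'=s\nu-\alpha$, so that $m(\nu')=-m(\nu)-2$.
By \eqref{eq:string}, both $a_X(\nu)$ and $a_X(\nu')$ equal
\[
r_X(\nu')+r_X(\nu'-\alpha)+r_X(\nu'-2\alpha)+\cdots .
\]
The involution $\nu\mapsto s\nu-\alpha$ exchanges the weights with $m\ge0$
and those with $m\le-2$, and fixes those with $m=-1$. So it preserves
$a_X$. Since $s\nu-\alpha=s(\nu+\rho)-\rho$, this proves (2).
\end{proof}

The count of Mirkovi\'c and Vilonen \cite[Corollary~7.4]{MV} now follows.

\begin{theorem}
\label{thm:character}
$\chi_\lambda(\ol{\Gr_\lambda})=\chi_\lambda(\Gr_\lambda)=\ch V_\lambda$.
\end{theorem}

\begin{proof}
The first equality holds by Proposition~\ref{prop:dim}, since the other
strata in $\ol{\Gr_\lambda}$ are indexed by dominant weights of smaller
height. Let $J(f)=\sum_{w\in W}\det(w)\,wf$. This operator commutes with
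multiplication by $W$-invariants, and kills anything fixed by a reflection.
Every $\xi\in W\lambda$ other than $\lambda$ has
$\langle\xi,\check\alpha\rangle<0$ for some simple $\alpha$, while
$\chi_\lambda(I\ul\lambda)=e^\lambda$ by (B). So
Proposition~\ref{prop:symmetry} gives
\[
J(e^\rho)\,\chi_\lambda(\Gr_\lambda)
=J\bigl(e^\rho\chi_\lambda(\Gr_\lambda)\bigr)
=\sum_{\xi\in W\lambda}J\bigl(e^\rho\chi_\lambda(I\ul\xi)\bigr)
=J(e^{\lambda+\rho}).
\]
Weyl's formula says that $J(e^{\lambda+\rho})=J(e^\rho)\ch V_\lambda$.
\end{proof}

\begin{proof}[Proof of Part 1 of Theorem~\ref{thm:main}]
Let $F=\ol{\Gr_\lambda}\cap\ol{S_\nu}$ and $d=\hgt(\lambda-\nu)$. Using
Proposition~\ref{prop:dim} and then applying $w_0$, we get
\[
c_d(F)=c_d(\ol{\Gr_\lambda}\cap S_\nu)=c_d(\ol{\Gr_\lambda}\cap T_{w_0\nu}).
\]
By Theorem~\ref{thm:character} this is the multiplicity of $w_0\nu$, and
hence of $\nu$, in $V_\lambda$. On the other hand
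$F\subseteq\ol{S_\nu}\cap\ol{T_\lambda}$ by \eqref{eq:between}, so by
Proposition~\ref{prop:top}, $c_d(F)$ counts the
$\phi\in\param_{\nu-\lambda}$ with $t^\lambda\phi\subseteq F$. Containment
in $\ol{S_\nu}$ is automatic. By Proposition~\ref{prop:contain},
containment in $\ol{\Gr_\lambda}$ means that
$P_\phi+\lambda\subseteq\conv(W\lambda)$.
\end{proof}

\subsection*{Remark}

Braverman and Gaitsgory~\cite{BG} use a similar reduction to rank one to
define crystal operators, with the geometric Satake equivalence in hand.
Checking a character formula by cancellation against Weyl's is the method
of Littelmann~\cite{L}, also used in~\cite{GL}. Iwahori orbits are known to
be related to Demazure characters~\cite{I,Zho}, and part~(2) of
Proposition~\ref{prop:symmetry} is a geometric counterpart of the string
property of Demazure crystals~\cite{Ka}. What we add is that this symmetry
can be seen directly on each orbit, and that together with part~(1) it
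already determines the character.

\section{Components of Convolution Fibers}
\label{sec:fibers}

Fix dominant weights $\lambda$ and $\mu$. The twisted product of their
stratum closures is
\[
Y=\{(g\ul0,\,gz): g\in\geoG(\cK),\ g\ul0\in\ol{\Gr_\lambda},\
z\in\ol{\Gr_\mu}\}\subset\Gr\times\Gr .
\]
It is stable under the diagonal action of $\geoG(\cO)$. Inversion exchanges
the $\geoG(\cO)$-double cosets of $t^\xi$ and $t^{-\xi}$, so by (C) we have
$g^{-1}\ul\nu\in\ol{\Gr_\mu}$ if and only if
$t^{-\nu}g\ul0\in\ol{\Gr_{-\mu}}$. Thus, as Anderson observed, the fiber of
the second projection $Y\to\Gr$ over $\ul\nu$ is
\[
F_\nu=\ol{\Gr_\lambda}\cap t^\nu\ol{\Gr_{-\mu}} .
\]
Applying \eqref{eq:between} to $\lambda$ and to $-w_0\mu$ gives
\begin{equation}
\label{eq:fiber}
F_\nu\subseteq\ol{S_{\nu-\mu}}\cap\ol{T_\lambda}.
\end{equation}
So $F_\nu$ is empty unless $\nu\preceq\lambda+\mu$, and
$\dim F_\nu\le\hgt(\lambda+\mu-\nu)$ by Proposition~\ref{prop:top}. Put
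$n_\nu=c_{\hgt(\lambda+\mu-\nu)}(F_\nu)$.

The next statement is usually derived from the convolution of perverse
sheaves; see \cite[\S3]{H1}. We use instead a double count found in
\cite[\S5.1]{BG}. It is the leading term of the classical computation
showing that the Satake transform is multiplicative.

\begin{theorem}
\label{thm:fiber}
For dominant $\nu$, the multiplicity of $V_\nu$ in $V_\lambda\otimes V_\mu$
is $n_\nu$.
\end{theorem}

\begin{proof}
Fix a weight $\eta$. Let $Y_\eta=\{(z_1,z_2)\in Y:z_2\in T_\eta\}$ and
$d=\hgt(\lambda+\mu+\eta)$. We compute $c_d(Y_\eta)$ from two finite
partitions.

First cut $Y_\eta$ according to the orbit $T_\xi$ that contains $z_1$. By
(A) we can write $z_1=g(z_1)\ul0$, with $g(z_1)\in t^\xi U^+(\cK)$
depending algebraically on $z_1\in T_\xi$. Since
$g(z_1)T_{\eta-\xi}=T_\eta$, the morphism $(z_1,z)\mapsto(z_1,g(z_1)z)$
maps
\[
(\ol{\Gr_\lambda}\cap T_\xi)\times(\ol{\Gr_\mu}\cap T_{\eta-\xi})
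\]
bijectively onto this piece. The dimensions of the factors are at most
$\hgt(\lambda+\xi)$ and $\hgt(\mu+\eta-\xi)$, which add up to $d$. So
$Y_\eta$ is constructible of dimension at most $d$, and by
Theorem~\ref{thm:character}, $c_d(Y_\eta)$ is the coefficient of $e^\eta$
in $\ch V_\lambda\cdot\ch V_\mu$.

Next cut $Y_\eta$ according to the orbit $I\ul\xi$ that contains $z_2$. Let
$\nu$ be the dominant weight in $W\xi$. By (B) we can write
$z_2=k(z_2)\ul\nu$, with $k(z_2)\in\geoG(\cO)$ depending algebraically on
$z_2\in I\ul\xi$. The morphism $(z,z_2)\mapsto(k(z_2)z,z_2)$ maps
\[
F_\nu\times(I\ul\xi\cap T_\eta)
\]
bijectively onto this piece. The dimensions of the factors are at most
$\hgt(\lambda+\mu-\nu)$ and $\hgt(\nu+\eta)$, which again add up to $d$.
Sum over $\xi\in W\nu$ using Theorem~\ref{thm:character}, and then over
dominant $\nu$. This shows that $c_d(Y_\eta)$ is the coefficient of
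$e^\eta$ in $\sum_\nu n_\nu\ch V_\nu$.

Hence $\ch V_\lambda\cdot\ch V_\mu=\sum_\nu n_\nu\ch V_\nu$. The theorem
follows because irreducible characters are linearly independent.
\end{proof}

\section{Proof of the Tensor Product Multiplicity Rule \\
(part 2 of Theorem 1)}

\begin{proof}[Proof of Part 2 of Theorem~\ref{thm:main}]
The multiplicity is $n_\nu$, by Theorem~\ref{thm:fiber}. By
\eqref{eq:fiber} and Proposition~\ref{prop:top}, this is the number of
$\phi\in\param_{\nu-\mu-\lambda}$ with $t^\lambda\phi\subseteq F_\nu$, that
is, with
\[
t^\lambda\phi\subseteq\ol{\Gr_\lambda}
\qquad\text{and}\qquad
t^{\lambda-\nu}\phi\subseteq\ol{\Gr_{-\mu}} .
\]
If $\param_{\nu-\mu-\lambda}$ is nonempty then $\lambda-\nu+\mu\in Q$, so
Proposition~\ref{prop:contain} applies to both conditions. They become
\[
P_\phi+\lambda\subseteq\conv(W\lambda)
\qquad\text{and}\qquad
P_\phi+\lambda\subseteq\conv(W(-\mu))+\nu .\qedhere
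\]
\end{proof}

\subsection*{Remark}

The geometric Satake equivalence makes the components counted here into
bases of weight spaces and multiplicity spaces. Our argument determines
only how many there are, which is all that Theorem~\ref{thm:main} asserts.

\end{document}
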